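\documentclass[amsmath,amssymb,aps,prd,onecolumn,nofootinbib]{revtex4-2}
\newcommand{\Imag}{\mathop{\mathrm{Im}}}
\newcommand{\Real}{\mathop{\mathrm{Re}}}
\newcommand{\zb}{\bar z}
\newcommand{\cP}{{\cal P}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\title{Spurious resonances and the exact infrared limit of graviton-graviton partial waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unitarized graviton-graviton amplitudes have poles that move with an infrared scale $\mu$. Their meaning has been debated on the basis of a few partial waves, computed up to one loop. We treat all spins and helicities analytically. After removing a sign error from the one-loop input of earlier studies, we prove perturbative unitarity and show that the Inverse Amplitude Method gives neither ghosts nor narrow resonances when $|s|\gg (J+1)^2\mu^2$. At any order, the poles of the diagonal Pad\'e approximants collapse to the origin as $\mu\to0$. We then take this limit without any unitarization scheme, assuming only soft factorization and the eikonal phase at large $J$. For $\Real s>0$ and $-M_P^2<\Imag s\le0$, every partial-wave $S$ matrix tends to $\Gamma(1-iGs)$ times an explicit exponential. The limit has no resonances, and its elastic probability is $\pi Gs/\sinh(\pi Gs)$. A $\mu$-independent pole is not excluded, but it decouples in this limit.
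\end{abstract}

\maketitle

\section{Introduction}

At low energies, Einstein-Hilbert (EH) gravity is an effective theory organized much like the chiral Lagrangian, with the Planck mass $M_P=G^{-1/2}$ as the scale of the expansion~\cite{Donoghue}. In the chiral case, unitarizing the first two orders with the Inverse Amplitude Method (IAM)~\cite{IAM} reproduces the $\sigma$ and $\rho$ resonances. One may ask whether two gravitons also form a resonance. The difficulty is that in four dimensions their partial waves exist only after an infrared (IR) scale $\mu$ has been introduced.

Blas, Martin Camalich and Oller unitarized the tree amplitude and found a broad scalar pole, the graviball~\cite{Blas}. Delgado, Dobado and Espriu~\cite{DDE} applied the IAM to the one-loop amplitude of Dunbar and Norridge~\cite{DN}. They followed the poles of the ${+}{+}{+}{+}$ waves with $J=0,2,4$ numerically, saw the masses drift to zero with $\mu$, and concluded that no acceptable resonance remains. Numerical instabilities kept them from reaching the limit $\mu\to0$, and their ${+}{-}{+}{-}$ wave did not satisfy perturbative unitarity. Oller compared the two prescriptions in Coulomb scattering~\cite{OllerC}. Later, Oller and Pel\'aez~\cite{OP} studied $J=0,2$ at one loop with $\mu^2$ proportional to $s$, and recovered the graviball. They also pointed out that the poles of the exact amplitude cannot depend on $\mu$. The definition of IR finite amplitudes and partial waves has since been developed further~\cite{Bellazzini,longrange}, mainly with a view to positivity and unitarity bounds.

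In this work we consider all $J$ and all helicities, and we go beyond one loop. Our main result, eq.~(\ref{limit}), is the limit $\mu\to0$ of every partial wave in closed form. It does not depend on a unitarization method or on short-distance physics, and it contains no resonance. Its inputs are Weinberg's factorization of soft gravitons~\cite{Weinberg,soft} and 't~Hooft's eikonal phase at large $J$~\cite{tHooft}. It is well known that soft gravitons suppress non-forward elastic amplitudes and cause decoherence~\cite{Weinberg,Carney,DiVecchia}, and the importance of this suppression for integrals over the forward region was stressed in~\cite{Bellazzini}. We show that it acts on the partial waves as a random walk in $J$, whose long-time limit can be computed. To our knowledge this limit is new.

We also determine what the poles found so far are. The amplitude used in~\cite{DDE,OP} contains a sign error, which accounts exactly for the unitarity mismatch of~\cite{DDE}. With the correct amplitude we bound the poles of the coupled-channel IAM uniformly in $J$. At small $\mu$ these poles, and their higher-order analogues, are those of rational approximations to the IR phase $\exp[iGs\log(s/\mu^2)]$. The prescription of~\cite{OP} is examined in Appendix~I. We do not exclude a $\mu$-independent pole in the complete theory. We show instead, by an explicit construction, that the one-loop amplitude, unitarity and analyticity below $M_P$ do not require one.

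\section{One-loop scattering amplitudes}

We follow the conventions of~\cite{DDE} for the helicity amplitudes $T_{\lambda_1\lambda_2\lambda_3\lambda_4}$ and write
\begin{equation}
\alpha=Gs,\qquad L=\log\frac{s}{\mu^2},\qquad z=-\frac ts=\sin^2\frac\theta2,\qquad \zb=1-z,\qquad h(z)=-z\log z-\zb\log\zb .
\end{equation}
The helicity-preserving channels are labelled by $m=|\lambda_1-\lambda_2|=0,4$. We set ${\cal T}_0=T_{++++}/32\pi$ and ${\cal T}_4=T_{+-+-}/16\pi$, where the relative factor accounts for identical particles. The tree and one-loop terms are
\begin{align}
{\cal T}_m^{(0)}&=\frac\alpha2\,\tau_m,\qquad \tau_0=\frac1{2z\zb},\qquad \tau_4=\frac{\zb^3}{z},\\
{\cal T}_m^{(1)}&=\frac{\alpha^2}{4\pi}\Big\{2\tau_m\big[(i\pi-h)L+\log z\log\zb+i\pi(\zb\log z+z\log\zb)\big]+F_m\Big\}.\label{T1}
\end{align}
Here $F_0=f(s;t,u)/2$ and, by crossing, $F_4=\zb^2f(u;t,s)$, with $\log(t/s)=\log z+i\pi$. In terms of $w=tu/s^2$,
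\begin{gather}
f(s;t,u)=f_2(w)\Big(\log^2\frac tu+\pi^2\Big)+f_1(w)\,\frac{t-u}{s}\log\frac tu+f_0(w),\nonumber\\
f_2=4-10w+8w^2-w^3,\qquad f_1=\frac{87}{10}-\frac{47}{6}w+w^2,\qquad f_0=\frac{841}{90}-\frac{95}{12}w+w^2 .\label{f}
\end{gather}
The helicity-violating amplitudes start at one loop:
\begin{equation}\label{flip}
T_{+++-}=\frac{\alpha^2}{90}(1+z^2+\zb^2),\qquad T_{++--}=-\frac{\alpha^2}{30}(1+z^2+\zb^2).
\end{equation}

The function used in~\cite{DDE,OP} is not $f$ but $f+\delta f$, with
\begin{equation}\label{df}
\delta f_2=-16w^2,\qquad \delta f_1=\frac83+16w,\qquad \delta f_0=\frac43+16w .
\end{equation}
The difference amounts to reversing the sign of the ${\cal N}=1$ term in the supersymmetric decomposition of~\cite{DN}. A sign discrepancy with~\cite{DN} in this amplitude is already known, and was reported by Abreu {\it et al.}~\cite{Abreu}. We check below that eq.~(\ref{f}) is the form selected by unitarity.

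The term proportional to $L$ in eq.~(\ref{T1}) is the first term of an exponential. Soft divergences exponentiate with a one-loop exact, helicity-independent exponent, and there are no collinear divergences~\cite{Weinberg,soft}. Removing the divergent factor at the scale $\mu$ leaves a two-graviton $S$-matrix kernel that obeys
\begin{equation}\label{W}
{\cal S}(s,z;L)=\exp\Big[\alpha L\Big(i-\frac{h(z)}{\pi}\Big)\Big]\,{\cal S}(s,z;0).
\end{equation}
As in~\cite{OP}, the factor multiplies the whole kernel, including its forward part. Equation~(\ref{W}) fixes the meaning of $\mu$ beyond one loop. We call the kernel at $L=0$ the hard amplitude.

\section{Partial waves and perturbative unitarity}\label{sec:pw}

The partial waves of~\cite{DDE} are $a_J=\int dz\,d^J_{mm}(\theta)\,{\cal T}_m$, with the integral restricted to $z,\zb>\mu^2/s$ and with the terms that vanish as $\mu^2/s\to0$ dropped. Then $S_J=1+2ia_J$. The channels ${+}{+}$ and ${-}{-}$ exist for even $J$, and ${+}{-}$ exists for all $J\ge4$, so $a_J$ is a matrix of size at most three. In Appendix~II we prove that, for every $J$,
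\begin{equation}\label{pw}
a_J^{(0)}=\frac\alpha2(L-b_J),\qquad
a_J^{(1)}=\frac{\alpha^2}{4\pi}\Big[i\pi(L-b_J)^2+c_JL+d_J\Big].
\end{equation}
The matrices $b_J$ and $c_J$ are diagonal. With $H_n=\sum_{j\le n}1/j$, their entries are
\begin{equation}\label{bc}
b_J^{m=0}=2H_J,\qquad b_J^{m=4}=H_{J+4}+H_{J-4}-(-1)^J\frac{7!\,(J-4)!}{(J+4)!},\qquad
c_J=-2\int_0^1dz\,d^J_{mm}\tau_mh .
\end{equation}
The matrix $d_J$ is real and symmetric. Its off-diagonal entries come from eq.~(\ref{flip}), and its diagonal ones are
\begin{equation}\label{d}
d_J=\int_0^1dz\,d^J_{mm}\big(2\tau_m\log z\log\zb+\Real F_m\big).
\end{equation}
In particular,
\begin{equation}\label{d0}
c_0=-\frac{\pi^2}3,\qquad d_0=2\zeta(3)+\frac{121\pi^2}{70}+\frac{967}{720}\simeq20.81 ,
\end{equation}
whereas $f+\delta f$ gives $d_0\simeq17.96$.

Equation~(\ref{pw}) implies $\Imag a_J^{(1)}=(a_J^{(0)})^2$ in all channels. Adding $\delta f$ changes the imaginary part of the $m=J=4$ wave by
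\begin{equation}
\frac{\alpha^2}{4}\int_0^1dz\Big[-32z^2\zb^2\log z+\frac83\zb^3(1+z)(\zb^2-6z)\Big]=\frac{109}{1575}\,\alpha^2 .
\end{equation}
The coefficients listed in Appendix~II of~\cite{DDE}, converted to our normalization, violate unitarity by
\[
\frac{\alpha^2}{2}\Big[\frac{1566947}{352800}-\frac{166097}{176400}-\frac12\Big(\frac{363}{140}\Big)^2\Big]=\frac{109}{1575}\,\alpha^2 .
\]
Thus the mismatch noticed there comes entirely from $\delta f$, and not from the IR regulator.

We also need the following estimates, proved in Appendix~II. In every channel and for every $J$,
\begin{equation}\label{bounds}
0\le b_J\le2H_J,\qquad |c_J|\le\frac{\pi^2}3,\qquad |b_Jc_J|+\sum_{\rm row}|d_J|<9\pi .
\end{equation}
Moreover, $b_J-2H_J\to0$ and $d_J\to0$ as $J\to\infty$.

All these expressions are continued in $s$ through $\alpha$ and $L$. The half-plane $0<\arg s<\pi$ belongs to the physical sheet, whose other half is its mirror image. The half-plane $-\pi<\arg s<0$ belongs to the second sheet, where a resonance is a pole at $s=M_R^2-iM_R\Gamma_R$ with $M_R^2>0$. A pole on the physical sheet is a ghost.

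\section{Soft gravitons and elastic unitarity}\label{sec:soft}

Because $h$ depends on the angle, eq.~(\ref{W}) mixes different partial waves. To describe the mixing we expand $h$ in the Legendre polynomials $P_\ell=P_\ell(1-2z)$:
\begin{equation}\label{nu}
h=\sum_{\ell=2,4,\dots}\nu_\ell\,(1-P_\ell),\qquad \nu_\ell=\frac{2(2\ell+1)}{(\ell-1)\ell(\ell+1)(\ell+2)},\qquad \sum_\ell\nu_\ell=\frac12 .
\end{equation}
The coefficients follow from $\int_0^1 P_\ell\,z\log z\,dz=1/[(\ell-1)\ell(\ell+1)(\ell+2)]$, which is obtained by differentiating eq.~(\ref{Mellin}) below at $\rho=2$, $k=0$. The constant term is fixed by $h(0)=0$. What matters is that all the $\nu_\ell$ are positive.

Let $S=(S_J)$ be the sequence of partial-wave matrices. By the Clebsch-Gordan series for $P_\ell\,d^J_{mm'}$, multiplying the kernel by $P_\ell$, with $\ell$ even, replaces $S$ by
\begin{equation}\label{CG}
(\cP_\ell S)_J=\sum_{J'=|J-\ell|}^{J+\ell}C_{J'}S_{J'}C_{J'},\qquad C_{J'}={\rm diag}\,\langle J\,m;\ell\,0|J'\,m\rangle,\qquad \sum_{J'}C_{J'}^2=1 .
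\end{equation}
An entry of $C_{J'}$ vanishes if its channel is absent at $J'$. We have $\cP_\ell1=1$, and the Cauchy-Schwarz inequality gives $\|(\cP_\ell S)_J\|\le\max_{J'}\|S_{J'}\|$, with $J'$ in the range of the sum.

For $0\le\eta<2$ define $\|S\|_\eta=\sup_J(1+J)^{-\eta}\|S_J\|$. Then $\cP_\ell$ has norm at most $(1+\ell)^\eta$. Since $\nu_\ell=O(\ell^{-3})$, the operator $\cW=\sum_\ell\nu_\ell(\cP_\ell-1)$ is bounded. If $S^h$ denotes the hard partial waves, eq.~(\ref{W}) becomes
\begin{equation}\label{evol}
S=e^{i\alpha L}e^{\lambda\cW}S^h=e^{i\alpha L}\sum_{\ell\ {\rm even}}p_\ell(\lambda)\,\cP_\ell S^h,\qquad \lambda=\frac{\alpha L}{\pi},\qquad e^{-\lambda h}=\sum_\ell p_\ell(\lambda)P_\ell .
\end{equation}
A product $P_\ell P_{\ell'}$ is a convex combination of the $P_k$ with $k\le\ell+\ell'$. Expanding $e^{-\lambda h}=e^{-\lambda/2}\exp(\lambda\sum\nu_\ell P_\ell)$ therefore shows that $\sum|p_\ell|(1+\ell)^\eta<\infty$ for all complex $\lambda$. It also shows that $p_\ell>0$ for all even $\ell$ when $\lambda>0$. Setting $z=0$ gives $\sum p_\ell=1$. This is the classical construction of positive definite functions on the sphere~\cite{Schoenberg}. Here it means that lowering $\mu$ averages the partial waves over a random walk in $J$, with $\lambda$ as the time.

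Equation~(\ref{evol}) agrees with the cutoff prescription of section~\ref{sec:pw}. Indeed $b_{J'}-b_J=-\int\tau_m(d^{J'}_{mm}-d^J_{mm})\,dz$, so eq.~(\ref{nu}) gives
\begin{equation}
(\cW b)_J=\int_0^1dz\,d^J_{mm}\tau_mh=-\frac{c_J}2 .
\end{equation}
Inserting $S^h_J=1-i\alpha b_J-\alpha^2b_J^2/2+i\alpha^2d_J/2\pi+\dots$ in eq.~(\ref{evol}) then reproduces eq.~(\ref{pw}) for all $L$.

Our second input concerns large impact parameters, where the tree phase exponentiates~\cite{tHooft}. Since $b_J=2\log J+2\gamma+o(1)$, with $\gamma$ Euler's constant, this eikonal condition reads
\begin{equation}\label{N}
(e^\gamma J)^{2i\alpha}S^h_J(s)\longrightarrow1\qquad(J\to\infty,\ s\ \text{fixed}).
\end{equation}
We assume no rate of convergence, and eq.~(\ref{N}) places no restriction on any finite set of partial waves. In eq.~(\ref{CG}) we have $|J'-\ell|\le J$, so at fixed $J$ it implies
\begin{equation}\label{N2}
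(\cP_\ell S^h)_J=(e^\gamma\ell)^{-2i\alpha}\,[1+o(1)]\qquad(\ell\to\infty).
\end{equation}

Three consequences follow. First, $e^{\lambda\cW}$ is entire in $\lambda$ and invertible. Hence the sequence $S$ is holomorphic in the norm $\|\cdot\|_\eta$ at exactly the same points $s\neq0$ as $S^h$. This is the partial-wave form of the observation of~\cite{OP} that true poles do not move with $\mu$.

Second, for physical $s>\mu^2$, the bound $\|S^h_J\|\le1$ for all $J$ implies $\|S_J\|\le1$, because the $p_\ell$ are probabilities.

Third, if eq.~(\ref{N}) holds, this inequality is strict. Otherwise there would be unit vectors $v,v'$ with $\langle v',(\cP_\ell S^h)_Jv\rangle=1$ for all even $\ell$, and this contradicts the rotating phase in eq.~(\ref{N2}). The exact elastic unitarity imposed by the IAM is therefore incompatible with eqs.~(\ref{W}) and~(\ref{N}).

The loss of elastic probability starts at two loops, and its dependence on $\mu$ can be computed. For the ${+}{+}{+}{+}$ element with $J=0$, eq.~(\ref{evol}) and $|S_\ell|^2=1+O(\alpha^3)$ give
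\begin{equation}\label{inel}
\frac{\partial|S_0|^2}{\partial L}=\frac\alpha\pi\sum_\ell\nu_\ell\big(|S_\ell|^2-|S_0|^2-|S_\ell-S_0|^2\big)
=-\frac{\alpha^3}{\pi}\Big(2\zeta(3)+\frac{\pi^2}{3}\Big)+O(\alpha^4).
\end{equation}
In the last step we used $b_\ell^2=2\int(P_\ell-1)\log z\,dz/z$ from Appendix~II, so that $\sum\nu_\ell b_\ell^2=-2\int h\log z\,dz/z$.

We can now give a unitarization that respects eq.~(\ref{W}). Insert in eq.~(\ref{evol})
\begin{equation}\label{model}
S^h_J=\exp\Big(-i\alpha b_J+\frac{i\alpha^2}{2\pi}d_J\Big).
\end{equation}
These matrices are unitary for real $\alpha$ and entire in $\alpha$. They satisfy eq.~(\ref{N}) locally uniformly in $\alpha$, so $\|S^h_J\|=O(J^{2\Imag\alpha})$. The resulting $S_J$ thus reproduce the tree and one-loop amplitudes in all channels, obey eq.~(\ref{W}) exactly, and satisfy the unitarity bound for all $s\ge\mu^2$. They have no pole with $\Imag s<M_P^2$. In particular there is no resonance, and no ghost with $|s|<M_P^2$.

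A pole can also be placed at any chosen $\alpha_0$ with $\Imag\alpha_0<0$, keeping all the other properties. It suffices to multiply $S^h_0$ by the factor of Castillejo-Dalitz-Dyson type~\cite{CDD}
\begin{equation}\label{CDD}
\frac{1-\alpha/\alpha_0^*}{1-\alpha/\alpha_0}\,\exp\big(-2i\alpha\Imag\alpha_0^{-1}-i\alpha^2\Imag\alpha_0^{-2}\big)=1+O(\alpha^3),
\end{equation}
which is a phase for real $\alpha$. Like the IAM, these examples do not impose crossing beyond one loop.

\section{The IAM method and its poles}\label{sec:IAM}

With all the helicity channels coupled, the IAM amplitude is
\begin{equation}
a_J^{IAM}=a_J^{(0)}\big(a_J^{(0)}-a_J^{(1)}\big)^{-1}a_J^{(0)} .
\end{equation}
The terms dropped in eq.~(\ref{pw}) are small when $(J+1)^2\mu^2\ll|s|$. We measure this by
\begin{equation}
x=\log\frac{|s|}{\mu^2}-2H_J .
\end{equation}
The following holds for every $J$ and $\mu$, with or without the coupling between channels. {\it Every pole of $a_J^{IAM}$ with $x>3$ lies on the second sheet and has $|Gs|\le2/(x-9/x)$. If $M_R^2>0$, then}
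\begin{equation}\label{broad}
\frac{\Gamma_R}{M_R}\ge\frac{x-9/x}{5\pi/6+9/x}.
\end{equation}
{\it In particular $\Gamma_R>M_R$ for $x\ge6$. For $J=0$ this already holds for $x>3$.}

To prove it, note that $a_J^{(0)}-a_J^{(1)}$ is singular at a pole. By Gershgorin's theorem, in some row the modulus of the diagonal entry is at most the sum of the moduli of the others. Put $X=L-b_J$ in that row. Equations~(\ref{pw}) and~(\ref{bounds}) then give
\begin{equation}\label{pole}
\frac2\alpha=iX+\frac{c_J}{\pi}+\frac{r}{\pi X},\qquad |r|<9\pi .
\end{equation}
Since $\Real X\ge x$, we get $\Imag(2/\alpha)\ge x-9/x>0$. This forces $\Imag s<0$ and bounds $|\alpha|$. If $M_R^2>0$, then $\Imag X=\arg s\in(-\pi/2,0)$, and so $\Real(2/\alpha)\le\pi/2+\pi/3+9/x$. The quotient $\Imag(2/\alpha)/\Real(2/\alpha)$ equals $\Gamma_R/M_R$, which proves eq.~(\ref{broad}). For $J=0$ the combinations $|{+}{+}\rangle\pm|{-}{-}\rangle$ decouple, and $r=d_0\mp1/144$ is positive. Using $c_0=-\pi^2/3$, the same steps give $\Gamma_R/M_R\ge x/(\pi/6+6.7/x)$, which exceeds one for $x>3$.

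For a single channel $r=d_J+b_Jc_J$, and the pole can be followed to the end. Let $\cL=\log(M_P^2/\mu^2)$ and $\omega=2/(i\alpha)$. Equation~(\ref{pole}) becomes
\[
\omega=X-\frac{ic_J}\pi-\frac{ir}{\pi X},\qquad X=\cL-b_J+\log\frac2\omega-\frac{i\pi}2 .
\]
For large $\cL$ the right-hand side maps the disc $|\omega-\cL|\le\cL/2$ into itself, with derivative $O(1/\cL)$. Its unique fixed point there has $\Real\omega=\cL+O(\log\cL)$ and $\Imag\omega=-\pi/2-c_J/\pi+O(1/\cL)$. Therefore
\begin{equation}\label{asym}
M_R\sim\frac{M_P}{\cL}\sqrt{\pi+2c_J/\pi},\qquad \Gamma_R\longrightarrow\frac{2M_P}{\sqrt{\pi+2c_J/\pi}} .
\end{equation}
For $m=0$ one has $c_2=3-\pi^2/3$ and $c_4=115/36-\pi^2/3$~\cite{DDE}. The limiting widths are $1.16M_P$ and $1.14M_P$, which explains the plateau near $1.2M_P$ seen in~\cite{DDE}. The scalar width, which was not seen to stabilize there, converges to $\sqrt{12/\pi}\,M_P$.

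The origin of these poles becomes clear at higher orders. Write $S^h=1+\sum_{k\ge1}\alpha^kS^{(k)}$ as a formal series. We assume, as is usual in the effective theory, that each $S^{(k)}$ is a polynomial in $\log(s/M_P^2)$ whose coefficients grow at most like a power of $\log J$. Their values, which include those of the counterterms, are arbitrary. With $\zeta=i\alpha L$ and $\cW1=0$, eq.~(\ref{evol}) reads
\begin{equation}
S=e^{\zeta}\Big[1+\sum_{k\ge1}\Big(\frac{\zeta}{iL}\Big)^ke^{-i\zeta\cW/\pi}S^{(k)}\Big].
\end{equation}
The loop expansion of a diagonal element is therefore $S_J=\sum_n\sigma_n\zeta^n$, with
\begin{equation}\label{sigma}
\sigma_n\longrightarrow\frac1{n!}\qquad(\mu\to0).
\end{equation}
The convergence is uniform for $s$ in compact sets that avoid the origin, and also for $|\alpha|$ of order $1/\cL$.

Consider the $[N/N]$ Pad\'e approximant of this series, which uses $2N-1$ loops and is the IAM for $N=1$. The Pad\'e table of $e^\zeta$ is normal~\cite{Pade}, so the linear system that determines the denominator is nonsingular in the limit~(\ref{sigma}). The denominator thus converges, coefficient by coefficient, to
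\begin{equation}
Q_N(\zeta)=\sum_{k=0}^N\frac{(2N-k)!\,N!}{(2N)!\,k!\,(N-k)!}(-\zeta)^k .
\end{equation}
The $n$-loop IAM is obtained instead by truncating $a_J^{(0)}/a_J$ at order $\alpha^n$. Its denominator converges to the $n$th Taylor polynomial of $\zeta/(e^\zeta-1)$, which has degree exactly $n$ if $n=1$ or $n$ is even.

In these cases the leading coefficient has a nonzero limit, so the zeros of the denominator stay bounded in $\zeta$. But $|\zeta|\to\infty$ at fixed $s\ne0$. We conclude that, {\it for every diagonal Pad\'e approximant and for the IAM at one loop or any even number of loops, a compact set of values $s\neq0$ contains no pole of a given wave once $\mu$ is small enough.}

The limiting numerators and denominators have no common zero. Hurwitz's theorem, applied in the variable $i\alpha\cL$, then gives a pole at
\begin{equation}
Gs=-\frac{i\zeta_0}{\cL}\,[1+o(1)]
\end{equation}
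for each zero $\zeta_0$ of the limiting denominator. At one loop $\zeta_0=2$, which is the pole of eq.~(\ref{asym}). At two loops $\zeta_0=3\pm i\sqrt3$. As $N\to\infty$, $Q_N\to e^{-\zeta/2}$ locally uniformly~\cite{Pade}, and the $\zeta_0$ leave every bounded set. These numbers depend on the approximant, but not on the spin, the helicity or the hard amplitude. They are the poles of rational approximations to the entire function $e^\zeta$.

\section{The infrared limit}\label{sec:limit}

We now take $\mu\to0$ directly in eq.~(\ref{evol}), with no expansion in $G$. {\it Let $\Real s>0$ and $-M_P^2<\Imag s\le0$. Suppose that the $S^h_J(s)$ are finite and satisfy eq.~(\ref{N}). Then, for every $J$,}
\begin{equation}\label{limit}
S_J(s)=e^{i\alpha L}\big(e^{2\gamma}\lambda\log\lambda\big)^{-i\alpha}\,\big[\Gamma(1-i\alpha)\,\mathbf 1+o(1)\big]\qquad(\mu\to0),
\end{equation}
{\it where $\lambda=\alpha L/\pi$ and $\mathbf 1$ is the unit matrix in helicity space.} The region contains the physical axis and every possible resonance position with $M_R\Gamma_R<M_P^2$, in particular all those with $|s|<M_P^2$.

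For the proof put
\[
\rho=i\alpha,\qquad q=2\Real\rho\in[0,2),\qquad \phi=\arg\alpha\in(-\pi/2,0],\qquad \ell_*^2=|\lambda|\log|\lambda| .
\]
As $\mu\to0$ we have $|\lambda|\to\infty$ and $\arg\lambda\to\phi$.

We first estimate three integrals. The function $h$ is symmetric about $z=1/2$, increases on $[0,1/2]$ and obeys $h\ge z\log(1/z)$. Thus $e^{-\lambda h}$ decays faster than any power of $|\lambda|$ on $|\lambda|^{-1/2}\le z\le1/2$. For smaller $z$ set $z=y/\ell_*^2$. For large $|\lambda|$ there is a fixed $\kappa>0$ such that
\[
|e^{-\lambda h}|\le e^{-\kappa y},\qquad |\lambda h'|/\ell_*^2\le2+|\log y| .
\]
At fixed $y$ we have $\lambda h\to e^{i\phi}y$ and $\lambda h'/\ell_*^2\to e^{i\phi}$. These bounds and dominated convergence give
\begin{gather}
\int_0^1|e^{-\lambda h}|\,dz=O(\ell_*^{-2}),\qquad \int_0^1z\zb\,|\partial_ze^{-\lambda h}|^2dz=O(1),\label{est}\\
-\int_0^{1/2}z^\rho\,\partial_ze^{-\lambda h}\,dz=\ell_*^{-2\rho}\Big[\int_0^\infty y^\rho e^{i\phi}\exp(-e^{i\phi}y)\,dy+o(1)\Big]=(\lambda\log\lambda)^{-\rho}\big[\Gamma(1+\rho)+o(1)\big].\label{lap}
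\end{gather}

Next we bound the weights, which are not positive for complex $\lambda$. The first estimate in eq.~(\ref{est}) gives
\begin{equation}\label{pl}
|p_\ell|\le{\rm const}\,(2\ell+1)\,\ell_*^{-2} .
\end{equation}
The second gives $\sum\ell\,|p_\ell|^2=O(1)$ by Bessel's inequality, because the $\partial_zP_\ell$ are orthogonal for the weight $z\zb$, with squared norm $\ell(\ell+1)/(2\ell+1)$. For $0<q<2$ we use eq.~(\ref{pl}) when $\ell\le\ell_*$, and the Cauchy-Schwarz inequality when $\ell>\ell_*$. The result is
\begin{equation}\label{weighted}
\sum_\ell|p_\ell|\,(1+\ell)^{-q}=O(\ell_*^{-q}).
\end{equation}
For $q=0$ the same bound holds, since $\lambda$ is then positive and the $p_\ell$ are probabilities.

We can now compare the hard amplitude with the Coulomb sequence
\[
g_\ell=\frac{\Gamma(\ell+1-\rho)}{\Gamma(\ell+1+\rho)}=\ell^{-2\rho}[1+o(1)].
\]
By eq.~(\ref{N2}), $(\cP_\ell S^h)_J-e^{-2\gamma\rho}g_\ell\mathbf 1=o(\ell^{-q})$. Given $\epsilon>0$, this difference is smaller than $\epsilon(1+\ell)^{-q}$ for all but finitely many $\ell$. After summing against $p_\ell$, the exceptional terms contribute $O(\ell_*^{-2})$ by eq.~(\ref{pl}). The others contribute at most ${\rm const}\,\epsilon\,\ell_*^{-q}$ by eq.~(\ref{weighted}). Since $q<2$,
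\begin{equation}\label{compare}
e^{-i\alpha L}S_J=e^{-2\gamma\rho}\sum_\ell p_\ell\,g_\ell\,\mathbf 1+o(\ell_*^{-q}).
\end{equation}

It remains to evaluate the sum. Equation~(\ref{Mellin}) with $k=0$ states that
\[
\frac{\Gamma(1+\rho)}{\Gamma(1-\rho)}\,g_\ell=1+\rho\int_0^1z^{\rho-1}(P_\ell-1)\,dz .
\]
We may sum against $p_\ell$ under the integral, because $\int|P_\ell-1|\,dz/z=2H_\ell$ grows only logarithmically. An integration by parts, with $h(0)=h(1)=0$, gives
\begin{equation}
\frac{\Gamma(1+\rho)}{\Gamma(1-\rho)}\sum_\ell p_\ell\,g_\ell=1+\rho\int_0^1z^{\rho-1}(e^{-\lambda h}-1)\,dz=1-\int_0^1z^\rho\,\partial_ze^{-\lambda h}\,dz .
\end{equation}
The part $z>1/2$ of the last integral is $1+O(\ell_*^{-2})$, as follows from another integration by parts and eq.~(\ref{est}). The part $z<1/2$ is given by eq.~(\ref{lap}). Hence
\[
\sum_\ell p_\ell g_\ell=(\lambda\log\lambda)^{-\rho}[\Gamma(1-\rho)+o(1)].
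\]
The modulus of $(\lambda\log\lambda)^{-\rho}$ is comparable to $\ell_*^{-q}$, so eq.~(\ref{compare}) proves eq.~(\ref{limit}).

Neither the prefactor in eq.~(\ref{limit}) nor $\Gamma(1-i\alpha)$ has a pole or a zero in the region considered. The poles of the Gamma function, at $Gs=-i,-2i,\dots$, are those of the eikonal amplitude~\cite{tHooft}. They lie outside the region, and we make no claim about them. On the physical axis the prefactor is a phase, so in every channel
\begin{equation}\label{sinh}
\lim_{\mu\to0}|S_J(s)|^2=\frac{\pi Gs}{\sinh\pi Gs}.
\end{equation}
This is about $0.27$ at $s=M_P^2$, while the IAM gives $S_J\to-1$ at every energy. Note that the limit is controlled by $|t|\sim|s|/\ell_*^2\gg\mu^2$, where the soft approximation applies.

Finally, suppose that $S^h$ does have a simple pole at $M_R^2-iM_R\Gamma_R$ in this region, with residues $R_J$ such that $\sum_JJ\|R_J\|<\infty$. This includes a resonance of definite spin. By eqs.~(\ref{evol}) and~(\ref{pl}), the residue of $e^{-i\alpha L}S_J$ is $O(\ell_*^{-2})$. Relative to the prefactor in eq.~(\ref{limit}) it is therefore
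\begin{equation}\label{decouple}
O\Big[(\cL\log\cL)^{-(1-M_R\Gamma_R/M_P^2)}\Big].
\end{equation}
A true resonance keeps its position and loses its relative strength as $\mu\to0$. The poles of section~\ref{sec:IAM} move to the origin instead.

\section{Discussion and conclusions}

The numerical study of~\cite{DDE} indicated that no resonance survives the limit $\mu\to0$ in three one-loop IAM waves. We have proved this for every spin and helicity, with the corrected amplitude, and we have extended it to diagonal Pad\'e approximants of any order. We have also computed the limit of the partial waves themselves. It is universal and non-resonant, and it is inelastic, so no elastic unitarization can reproduce it.

The one-loop statements, including the pole-free amplitude of eq.~(\ref{model}), involve no further assumption. For the complete theory, eq.~(\ref{limit}) rests on eqs.~(\ref{W}) and~(\ref{N}). Both are standard properties of gravity at long distances, but we have not derived them non-perturbatively. On the second sheet, eq.~(\ref{N}) is assumed at the complex energy under study.

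Our results do not show that the hard amplitude has no graviball. Equation~(\ref{decouple}) shows that the limit $\mu\to0$ hides such a state. Equations~(\ref{model}) and~(\ref{CDD}) show that one-loop matching, unitarity, soft factorization and analyticity below $M_P$ fix neither its existence nor its position. Deciding the question requires more input, such as crossing and control of high energies. Bootstrap studies that use such input find a scalar resonance in more than four dimensions~\cite{bootstrap}, where the IR problem is absent and our argument does not apply. In four dimensions, eq.~(\ref{evol}) gives the dependence on $\mu$ that a similar calculation has to respect.

\appendix

\section*{Appendix I: The graviball with a sliding infrared scale}

In~\cite{Blas,OP} the IR scale is $\mu^2=s/a^2$, so that $L=2\log a$ is a real constant. The single-channel IAM then has exactly one pole when $L\ne b_J$. By eq.~(\ref{pole}) it lies at
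\begin{equation}\label{OPpole}
\frac{M_P^2}{s_0}=\frac{c_JL+d_J}{2\pi(L-b_J)}+i\Big(\log a-\frac{b_J}2\Big).
\end{equation}
For $J=0$ and $\log a=1$, the value $d_0\simeq17.96$ reproduces the pole $Gs_0=0.50-0.55i$ of~\cite{OP}. The corrected value in eq.~(\ref{d0}) moves it to $Gs_0=0.50-0.44i$.

There are three reasons not to take this number as a prediction. First, for $J=0$, eq.~(\ref{OPpole}) gives
\begin{equation}
\Imag\frac{M_P^2}{s_0}=\log a
\end{equation}
identically. A true pole must be independent of $a$, and this one is not even stationary for any value of $a$.

Second, every wave with $b_J>2\log a$ has its pole on the physical sheet, with $|Gs_0|\le2/(b_J-2\log a)$. For any $a$ the method thus produces infinitely many ghosts, which accumulate at $s=0$. For $\log a=1$, all the ${+}{+}{+}{+}$ ghosts with $J\ge8$ have $|Gs_0|<0.59$. They are closer to the origin than the graviball, which has $|Gs_0|\simeq0.66$.

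Third, the IAM sets $|S_0|=1$ for all $a$. Across the range $0.5\le\log a\le1.7$ favoured in~\cite{OP}, the two-loop term in eq.~(\ref{inel}) changes $|S_0|^2$ by $4.3\,(Gs)^3$. This is about one half at $Gs=0.5$.

\section*{Appendix II: One-loop partial waves for arbitrary $J$}

Put $n=J-m$ and $k=2m$. Then $d^J_{mm}=\zb^m\Pi_n$, where $\Pi_n=P_n^{(0,k)}(1-2z)$ is a Jacobi polynomial. Rodrigues' formula reads $\zb^k\Pi_n=\partial_z^n(z^n\zb^{n+k})/n!$. Integrating by parts $n$ times, and continuing to $\Real\rho>-1$, we obtain
\begin{equation}\label{Mellin}
1+\rho\int_0^1z^{\rho-1}(\zb^k\Pi_n-1)\,dz=\prod_{j=1}^n\Big(1-\frac\rho j\Big)\prod_{j=1}^{n+k}\Big(1+\frac\rho j\Big)^{-1}.
\end{equation}
Let $\beta=H_n+H_{n+k}$ and $\Sigma=\sum_{j=1}^k(n+j)^{-2}$. The terms of order $\rho$ and $\rho^2$ give
\begin{equation}
\int_0^1\frac{dz}z(\zb^k\Pi_n-1)=-\beta,\qquad K_1\equiv2\int_0^1\frac{dz}{z}(\zb^k\Pi_n-1)\log z=\beta^2+\Sigma .
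\end{equation}
The real part of eq.~(\ref{T1}) is integrable and gives $c_J$ and $d_J$ directly. Only $b_J$ and the imaginary part need to be computed.

For $m=0$, $F_0$ is real. The symmetry $z\leftrightarrow\zb$ gives $b_J=\beta$ and
\[
\frac4{\alpha^2}\Imag a_J^{(1)}=L^2-2Lb_J+K_1=(L-b_J)^2,
\]
in agreement with~\cite{DDE,OP}.

For $m=4$, Rodrigues' formula also gives, in terms of Euler's Beta function,
\[
\int_0^1\zb^{7+\rho}\,\Pi_n\,dz=(-1)^n\,{\rm B}(n+1,8+\rho)\prod_{j=1}^n\Big(1-\frac\rho j\Big).
\]
Call its value at $\rho=0$ $\varepsilon=(-1)^n7!\,n!/(n+8)!$. Since $\tau_4=\zb^4/z+\zb^3$, we find $b_J=\beta-\varepsilon$, which is eq.~(\ref{bc}). The derivative at $\rho=0$ gives
\[
K_2\equiv2\int_0^1\zb^7\Pi_n\log\zb\,dz=2\varepsilon(H_7-\beta).
\]
From eq.~(\ref{T1}),
\begin{equation}\label{K}
\frac4{\alpha^2}\Imag a_J^{(1)}=L^2-2Lb_J+K_1+K_2+K_3,\qquad K_3=\int_0^1\zb^8\Pi_n\Phi\,dz,
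\end{equation}
where, with $V=\zb^2/z$,
\[
\Phi=\frac{\Imag f(u;t,s)}{\pi\zb^2}=\frac{1+z^8-\zb^8}{z\,\zb^8}\log z+\frac{1+z}{\zb^3}f_1(-1/V).
\]
Here we used $2z\zb^6f_2(-1/V)=1+z^8-\zb^8$.

Near $z=1$ one has $-2\zb\log z/(1+z)=V-V^2/6+V^3/30-V^4/140+\dots$. Multiplying this series by $f_2(-1/V)$ gives $f_1(-1/V)+H_7V+O(V^2)$, with $H_7=363/140$. Hence the only singular term of $\Phi$ at $z=1$ is $-2H_7/\zb$. Apart from this pole, $\Phi$ is analytic off the negative axis. It is only logarithmically singular at $z=0$, and it vanishes at infinity. Cauchy's formula then gives
\[
\Phi(z)=-\frac{2H_7}{\zb}-\int_0^\infty\frac{dy}{y\,(y+z)}\Big[1-\frac{1+y^8}{(1+y)^8}\Big].
\]
We insert this in $K_3$ and use $\int\zb^8\Pi_n\,dz/(y+z)=\int z^n\zb^{n+8}(y+z)^{-n-1}dz$. Changing variables to $v=\zb$ and $\xi=z\zb/(y+z)$, and writing $v'=1+\xi-v$, we get
\[
K_3=-2H_7\varepsilon-\int_0^1d\xi\,\xi^n\int_\xi^1dv\,\bigg[\frac{v^8-(\xi/v')^8}{(1-v)(v-\xi)}-\frac{(1-v')^7(1-\xi/v')^7}{v'}\bigg].
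\]
The second term in the bracket integrates to the Mellin convolution of $(1-v)^7$ with itself. Its $n$th moment is ${\rm B}(n+1,8)^2=\varepsilon^2$.

For the first term, restrict the integral to $\xi+\delta<v<1-\delta$. The measure $dv/[(1-v)(v-\xi)]$ is invariant under both $v\to v'$ and $v\to\xi/v$. These maps turn $(\xi/v')^8$ into $v^8$, integrated between $\xi/(1-\delta)$ and $\xi/(\xi+\delta)$. Only the two end intervals survive in the difference, and as $\delta\to0$ they give $-\log\xi\,(1-\xi^8)/(1-\xi)$. The $n$th moment of this function is $\Sigma$. Therefore
\[
K_3=-2H_7\varepsilon-\Sigma+\varepsilon^2,\qquad K_1+K_2+K_3=(\beta-\varepsilon)^2=b_J^2 .
\]
Together with eq.~(\ref{K}), this proves eq.~(\ref{pw}).

We turn to the bounds~(\ref{bounds}). For $m=4$,
\[
2H_J-\beta\ge\frac7{(n+1)(n+8)}\ge|\varepsilon| .
\]
Thus $0\le b_J\le2H_J\le2\log(2J+1)$ in both channels, and eq.~(\ref{bc}) shows that $b_J-2H_J\to0$. Next,
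\[
2\tau_0h=\frac{|\log z|}{\zb}+\frac{|\log\zb|}{z},\qquad 0\le2\tau_4h\le2\zb^3(1+|\log z|).
\]
Both functions have integral at most $\pi^2/3$ and $L^2$ norm at most $2\pi/\sqrt3$. The function $d^J_{mm}$ is bounded by one and has $L^2$ norm $(2J+1)^{-1/2}$. Hence $|c_J|\le\pi^2/3$ and
\[
|b_Jc_J|\le\frac{2\pi}{\sqrt3}\,\frac{2\log(2J+1)}{\sqrt{2J+1}}\le\frac{8\pi}{\sqrt3\,e}<5.4 .
\]

To bound $d_J$ for $m=0$, put $Y=\log(z/\zb)$ and note that $w=z\zb\le1/4$. In this range $f_2\ge127/64$, $0<f_1\le87/10$ and $f_0>0$. Since $Y^2+\pi^2\ge2\pi|Y|$, we have $f>0$. The function multiplying $d^J_{00}$ in eq.~(\ref{d}) is then positive, so $|d_J|\le d_0$. The value~(\ref{d0}) follows from $\int\log z\log\zb\,dz/(z\zb)=2\zeta(3)$ and
\[
\int_0^1w^jdz=\frac{j!^2}{(2j+1)!}\equiv I_j,\qquad
\int_0^1w^j(\zb-z)Y\,dz=-\frac{I_j}{j+1},\qquad
\int_0^1w^j(Y^2+\pi^2)\,dz=I_j\Big(\frac{4\pi^2}3-2\sum_{i=1}^j\frac1{i^2}\Big).
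\]

For $m=4$ we use the Feynman-parameter representations
\[
\log^2z=\int_0^1\frac{dy}{\sigma}\log(1+V\sigma),\qquad \frac{1+z}{\zb}\log z=-2-\int_0^1dy\,\log(1+V\sigma),\qquad \sigma=y(1-y).
\]
Insert them in $\Real f(u;t,s)$. Wherever $\log(1+V\sigma)$ multiplies $V^{-j}$, split it into its Taylor polynomial of degree $j$ and a remainder. The remainder is $(-V\sigma)^j\theta_j\log(1+V\sigma)$, with $0\le\theta_j\le1$. The Taylor polynomials contribute $f_0-58/45-1/(6V)$. This equals $2f_1-f_0$, with all polynomials evaluated at $-1/V$, and so it cancels the remaining rational terms. We are left with
\[
\Real f(u;t,s)=\int_0^1\frac{dy}{\sigma}\log(1+V\sigma)\Big[4-\frac{87}{10}\sigma-\Big(10\sigma-\frac{47}6\sigma^2\Big)\theta_1+(8\sigma^2-\sigma^3)\theta_2-\sigma^3\theta_3\Big].
\]
This cancellation also checks $f_0$, which does not enter the unitarity relation. With any other polynomial, $f(u;t,s)$ would not vanish at $u=0$, and the amplitude stripped of its helicity factor $u^4$ would have a multiple pole there.

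For $0\le\sigma\le1/4$ the bracket lies between $-1$ and $4$. Therefore $|\Real F_4|\le4\log^2z$ and $|d_J|\le2\zeta(3)+8<d_0$.

Finally, by eq.~(\ref{flip}) the off-diagonal entries of $d_J$ have modulus at most $1/120$ between ${+}{+}$ and ${-}{-}$, and at most $\sqrt2/360$ between either of them and ${+}{-}$. The last expression in eq.~(\ref{bounds}) is thus smaller than $5.4+20.81+0.02<9\pi$. All the functions projected in $d_J$ are square integrable, so $d_J=O(J^{-1/2})$ by the Cauchy-Schwarz inequality.

\begin{thebibliography}{99}

\bibitem{Donoghue} J.~F.~Donoghue, Phys.\ Rev.\ D {\bf 50} (1994), 3874.

\bibitem{IAM} T.~N.~Truong, Phys.\ Rev.\ Lett.\ {\bf 61} (1988), 2526; A.~Dobado and J.~R.~Pel\'aez, Phys.\ Rev.\ D {\bf 56} (1997), 3057.

\bibitem{Blas} D.~Blas, J.~Martin Camalich and J.~A.~Oller, Phys.\ Lett.\ B {\bf 827} (2022), 136991; JHEP {\bf 08} (2022), 266.

\bibitem{DDE} R.~L.~Delgado, A.~Dobado and D.~Espriu, {\it Seeking for resonances in unitarized one-loop graviton-graviton scattering}, arXiv:2207.06070.

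\bibitem{DN} D.~C.~Dunbar and P.~S.~Norridge, Nucl.\ Phys.\ B {\bf 433} (1995), 181.

\bibitem{OllerC} J.~A.~Oller, Phys.\ Lett.\ B {\bf 835} (2022), 137568, arXiv:2207.08784.

\bibitem{OP} J.~A.~Oller and M.~Pel\'aez, {\it Unitarization of the one-loop graviton-graviton scattering amplitudes and study of the graviball}, arXiv:2407.16538.

\bibitem{Bellazzini} B.~Bellazzini {\it et al.}, {\it Positivity with long-range interactions}, arXiv:2512.13780.

\bibitem{longrange} R.~Plestid and P.~Qu\'ilez Lasanta, {\it Partial-wave unitarity and long-range interactions}, arXiv:2606.19432; L.~Lippstreu, {\it Unitarity and the forward direction in theories with long-range forces}, arXiv:2609.16896.

\bibitem{Weinberg} S.~Weinberg, Phys.\ Rev.\ {\bf 140} (1965), B516.

\bibitem{soft} S.~G.~Naculich and H.~J.~Schnitzer, JHEP {\bf 05} (2011), 087; C.~D.~White, JHEP {\bf 05} (2011), 060; R.~Akhoury, R.~Saotome and G.~Sterman, Phys.\ Rev.\ D {\bf 84} (2011), 104040.

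\bibitem{tHooft} G.~'t~Hooft, Phys.\ Lett.\ B {\bf 198} (1987), 61.

\bibitem{Carney} D.~Carney, L.~Chaurette, D.~Neuenfeld and G.~W.~Semenoff, Phys.\ Rev.\ Lett.\ {\bf 119} (2017), 180502.

\bibitem{DiVecchia} P.~Di~Vecchia, C.~Heissenberg, R.~Russo and G.~Veneziano, {\it The eikonal operator at arbitrary velocities I: the soft-radiation limit}, arXiv:2204.02378.

\bibitem{Abreu} S.~Abreu, F.~Febres Cordero, H.~Ita, M.~Jaquier, B.~Page, M.~S.~Ruf and V.~Sotnikov, {\it The two-loop four-graviton scattering amplitudes}, arXiv:2002.12374.

\bibitem{Schoenberg} I.~J.~Schoenberg, Duke Math.\ J.\ {\bf 9} (1942), 96; S.~Bochner, Proc.\ Natl.\ Acad.\ Sci.\ USA {\bf 40} (1954), 1141.

\bibitem{CDD} L.~Castillejo, R.~H.~Dalitz and F.~J.~Dyson, Phys.\ Rev.\ {\bf 101} (1956), 453.

\bibitem{Pade} G.~A.~Baker and P.~Graves-Morris, {\it Pad\'e Approximants}, 2nd ed., Cambridge University Press (1996).

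\bibitem{bootstrap} A.~Guerrieri, J.~Penedones and P.~Vieira, Phys.\ Rev.\ Lett.\ {\bf 127} (2021), 081601; see also {\it Tracking string theory across dimensions}, arXiv:2612.37743.

\end{thebibliography}
\end{document}
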